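\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\renewcommand{\O}{\mathcal O}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{A vanishing theorem for varieties with nef anti-canonical class
in positive characteristic}
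\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and put $K=W(k)[1/p]$.
Varieties are geometrically integral.

Let $L$ be a pseudo-effective $\Q$-Cartier divisor on a projective variety
$X$ of dimension $d$, and let $A$ be ample. The {\em numerical dimension}
$\nu(L)$ will mean the least integer $j$ with $\vol(A+tL)=O(t^j)$ as
$t\to\infty$. It is $d$ when $L$ is big. When $L$ is nef, it is the largest
$j$ with $L^j\not\equiv0$.

The purpose of this paper is to establish

\begin{thm}\label{nef}
Let $X$ be a smooth projective variety over $k$ of dimension $d$ with $-K_X$
nef. Then
$$H^i(X,W\O_X)\otimes K=0\qquad\text{for } i>d-\nu(-K_X).$$
\end{thm}

The group in question is the part of crystalline cohomology of slope $<1$
\cite[II.3.5]{Il}, so duality also gives $H^i(X,W\Omega^d_X)\otimes K=0$ for
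$i<\nu(-K_X)$. The range is the one in which the Kawamata--Viehweg theorem
kills $H^i(X,\O_X)$ in characteristic zero. It is optimal for every $d$ and
$\nu$, as the product of $\PP^\nu$ with an ordinary abelian variety shows.
One cannot omit $\otimes K$, because a smooth Fano variety can have
$H^1(X,\O_X)\ne0$ \cite{WW}.

We can also allow a boundary and drop nefness. Recall that the non-nef locus
$\mathbf B_-(L)$ is the union of the stable base loci of $L+\eps A$ for
rational $\eps>0$.

\begin{thm}\label{gen}
Let $X$ be a smooth projective variety over $k$ of dimension $d$, and
$\Delta$ an effective $\Q$-divisor such that $L=-(K_X+\Delta)$ is
pseudo-effective. Let $\Sigma$ be the union of $\mathbf B_-(L)$ and the locus
where $(X,\Delta)$ is not strongly $F$-regular. Then
$$H^i(X,W\O_X)\otimes K=0\qquad\text{for } i>\max\{d-\nu(L),\ \dim\Sigma\}.$$
\end{thm}

Theorem \ref{nef} is the case $\Delta=0$, $\Sigma=\emptyset$. The term
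$\dim\Sigma$ is optimal as well. Indeed, let $X=\PP(\O\oplus M^{\oplus n})$
with $M$ ample on an ordinary abelian variety. Then $-K_X$ is big, and its
non-nef locus is a section.

For Fano varieties, Theorem \ref{nef} is due to Kim \cite{Kim}, who refined
an argument of Esnault \cite{Es}. Gongyo, Nakamura and Tanaka \cite{GNT}
treated log Fano threefolds for $p>5$. Jovinelly, Lehmann and Riedl
\cite{JLR} proved that globally $F$-regular varieties are rationally chain
connected, which gives the vanishing for the smooth ones. In all these cases
$-K_X$ is big. The vanishing theorems of Tanaka \cite{Tan} and Baudin
\cite{Bau} concern twists of $W\Omega^d_X$, and $W\O_X$ is not such a twist.
For nef $-K_X$, the Albanese map has been described by Ejiri--Patakfalvi
\cite{EP} and Fan--Zhang \cite{FZ}.

The new ingredient here is Theorem \ref{geo} below, which bounds $\nu(L)$ by
the fibre dimension of the maximal rationally chain connected fibration. For
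results of this kind in characteristic zero, see Ejiri--Gongyo \cite{EG} and
Cao--H\"oring \cite{CH}. In characteristic $p$ the geometric fibres may be
non-reduced, and the usual positivity theorems do not apply. We make no
assumption on these fibres or on $p$, and we do not use resolution of
singularities. We do not prove Theorem \ref{gen} for singular $X$, or with
klt in place of strongly $F$-regular.

Over a finite field we obtain the following.

\begin{cor}
Let $X$ be as in Theorem \ref{nef} with $k=\F_q$, and let $\Phi$ be the
$\F_q$-linear Frobenius. Then
$$|X(\F_q)|\equiv\sum_{i\le d-\nu(-K_X)}(-1)^i\,
\mathrm{tr}\bigl(\Phi\mid H^i_{cris}(X)\otimes K\bigr)\pmod q .$$
In particular, $|X(\F_q)|\equiv1\pmod q$ if $-K_X$ is nef and big.
\end{cor}

\section{Proof}

The theorems are unaffected by extending $k$, so until the last paragraph
$k$ is algebraically closed and uncountable. The absolute Frobenius is
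denoted by $F$.

A normal projective variety $X$ has a maximal rationally chain connected
fibration \cite[IV.5.2]{Ko}. This is a proper morphism $\pi:X^0\to Z^0$ from
a dense open subset, with $\pi_*\O=\O$ and rationally chain connected
fibres, such that
\begin{equation}\label{mrc}
\text{a rational curve in $X$ that meets a very general fibre lies in it.}
\end{equation}
Write $X_\eta$ for the generic fibre, $s=\dim Z^0$ and $r=d-s$.

Let us first review how the method of \cite{Es,Kim} gives the vanishing for
$i>s$ when $X$ is smooth. The group $CH_0(X)$ is supported on a subvariety
$Y$ of dimension $s$ dominating $Z^0$. By \cite{BS}, the diagonal is
rationally equivalent over $\Q$ to $\Gamma_1+\Gamma_2$, where $\Gamma_1$ is
supported on $Y\times X$, and $\Gamma_2$ on $X\times D$ for a divisor $D$.
Let $\alpha$ be a crystalline class of degree $i>s$ in the part of slope
$<1$. It vanishes on a smooth alteration $Y'$ of $Y$, since
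$H^i(Y',W\O)=0$. Hence $\alpha=\Gamma_{2*}\alpha$, and $\alpha$ vanishes in
the rigid cohomology of $X\setminus D$. This restriction is injective in
slopes $<1$ \cite[\S2]{Kim}, so $\alpha=0$.

If $\Sigma$ meets $X_\eta$, then $s\le\dim\Sigma$. Theorem \ref{gen}
therefore follows from

\begin{thm}\label{geo}
Let $X$ be a normal projective variety, $A$ an ample divisor, and $\Delta$ an
effective $\Q$-divisor with $L=-(K_X+\Delta)$ $\Q$-Cartier. Suppose that
$X_\eta$ does not meet $\mathbf B_-(L)$, and that $(X,\Delta)$ is strongly
$F$-regular at the points of $X_\eta$. Then there is a constant $\kappa$ with
$$\vol(A+tL)\le\kappa\,\vol\bigl((A+tL)|_{X_\eta}\bigr)$$
for all rational $t\ge0$. In particular $\nu(L)\le r$.
\end{thm}

The plan is as follows. If the inequality fails, some direct image has a
subsheaf of large slope. By $F$-adjunction, this makes the canonical class
negative on a subvariety $V$ where the slopes of $A$ are minimal. Bend and
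break on $V$ then contradicts that minimality.

We may assume that $s\ge1$, that $A$ is very ample, and that
$\bigoplus_m H^0(X_\eta,mA)$ is generated in degree one.

\medskip
{\em Slopes.}
Shrink $Z^0$ and choose a normal projective $Z\supset Z^0$ over which the
closure $\Gamma\subset X\times Z$ of the graph of $\pi$ is flat. Let $H$ be
very ample on $Z$. We usually write $\pi$ for maps to $Z$, and omit
pull-backs of divisors from the notation.

By flatness, a prime divisor $E$ of $X$ that misses $X_\eta$ lies over a
prime divisor $D$ of $Z$, meaning that $\ord_E=e_E\ord_D$ on $k(Z)$ with
$e_E>0$. We call the divisors $D$ that arise in this way {\em places}, and
put
$$\deg D=\sum_{E\text{ over }D}e_E\,(E\cdot A^{d-1}).$$
Other prime divisors have degree $0$. A Cartier divisor $M$ on $Z$ then has
degree $\pi^*M\cdot A^{d-1}$, so principal divisors have degree $0$. The
places and their degrees do not change when $Z$ is replaced by a higher
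normal model. On such a model, $H$ still denotes the pull-back of the
original divisor.

A {\em lattice} $\cE$ is a non-zero finite dimensional $k(Z)$-vector space,
together with the stalks at the places of a torsion-free coherent sheaf with
that generic fibre. Maps and inclusions are required to respect these stalks.
Subspaces, quotients, tensor products and Frobenius pull-backs inherit
lattice structures. Put $\mu(\cE)=\deg(\det\cE)/\rk\cE$ and
$$\lambda(\cE)=\inf\{p^{-e}\mu(\mathcal Q):\ e\ge0,\
\mathcal Q\text{ a non-zero quotient of }F^{e*}\cE\}.$$
This is finite, since a twist of $\cE$ by a multiple of $H$ is globally
generated.

\begin{lem}\label{slope}
{\em (a)} We have $\lambda(F^*\cE)=p\lambda(\cE)$. If $\cE\to\cE'$ is
surjective on vector spaces, then $\lambda(\cE')\ge\lambda(\cE)$. An
extension of $\cE''$ by $\cE'$ has
$\lambda\ge\min\{\lambda(\cE'),\lambda(\cE'')\}$.

{\em (b)} Let $\cE$ be obtained from $\cE_1,\dots,\cE_n$ by a polynomial
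representation of $\prod GL(\rk\cE_i)$ which is homogeneous of degree $m_i$
in the $i$-th factor. Then $\lambda(\cE)\ge\sum m_i\lambda(\cE_i)$.

{\em (c)} For every $\cE$, some $F^{e*}\cE$ contains a lattice with
$\lambda\ge p^e(\mu(\cE)-1)$.
\end{lem}

\begin{proof}
Part (a) is immediate from the definition.

Part (b) is the argument of Ramanan and Ramanathan \cite{RR}. Frobenius
twists and exterior powers of such representations are of the same kind. So
it suffices to show that a line $\mathcal L\subset\cE^\vee$ has degree at
most $-\sum m_i\lambda(\cE_i)$. We may assume that some $m_i$ is positive,
and then a generator of $\mathcal L$ is unstable. Its optimal destabilizing
flags in the $\cE_i^\vee$ are defined over the perfect closure of $k(Z)$
\cite{Kem}, hence over $k(Z)$ after a Frobenius pull-back.

By \cite[Prop.~1.12]{RR}, some semi-invariant of the Levi subgroup is
non-zero on the leading term of the generator. This gives a non-zero map of
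lattices
$$\mathcal L^{\otimes N}\to\bigotimes_{i,j}(\det\gr_j\cE_i^\vee)^{\otimes N\beta_{ij}},$$
where $\beta_{i1}>\beta_{i2}>\cdots$ are the normalized optimal weights,
starting with the smallest member of the flag. The vector $\beta$ is a convex
combination of weights of the representation. Hence $\beta_{ij}\ge0$ and
$\sum_j\beta_{ij}\rk\gr_j=m_i$. Every member of the $i$-th flag has slope at
most $-\lambda(\cE_i)$, and summation by parts gives the bound.

For (c), consider $p^{-e}\deg\cV-(\mu(\cE)-\frac12)\rk\cV$ as $\cV$ runs
over the subspaces of all the $F^{e*}\cE$. It is bounded above, and is at
least $\frac12$ for $\cV=\cE$. Choose $\cV$ for which it is less than
$\frac12$ below the supremum. Then $\cV\neq0$, and comparing $\cV$ with the
subspaces of its Frobenius pull-backs gives the bound on $\lambda(\cV)$.
\end{proof}

Thus $\lambda$ is superadditive on products of lattices inside a field. We
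shall use this without comment.

For a Weil divisor $M$ on $X$, let $\cR(M)$ be $H^0(X_\eta,M)$, equipped at
each place $D$ with the module of sections that are regular along the prime
divisors of $X$ over $D$. Put $\cR_m=\cR(mA)$.

\begin{lem}\label{finite}
Each $\cR_m$ is a lattice, and the limit $a=\lim\lambda(\cR_m)/m$ exists and
is finite.
\end{lem}

\begin{proof}
Let $\bar\Gamma$ be the normalization of $\Gamma$. Then $\cR_m$ contains
$\pi_*\O_{\bar\Gamma}(mA)$. The two agree if $r=0$, and in general at all but
finitely many places, independent of $m$. Let $D$ be one of the remaining
places, and $f$ an element of the stalk of $\cR_m$. Over $\O_{Z,D}$, write
$\mathrm{div}f+mA=E^+-E^-$ on $\bar\Gamma$, with $E^\pm$ effective and
without common components. Then $E^-$ is supported on the components of the
closed fibre that are exceptional over $X$. These are not all the components,
because $D$ is a place.

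Cut by $r-1$ generic hyperplanes to get a normal surface with connected
closed fibre. There $-(E^-)^2\le mA\cdot E^-$. By Zariski's lemma the
intersection form is negative definite on the exceptional components, so the
coefficients of $E^-$ are $O(m)$. Therefore
$\cR_m\subset\pi_*\O_{\bar\Gamma}(mA)\otimes\O(mD_0)$ for a fixed Cartier
divisor $D_0$ on $Z$, and $\cR_m$ is a lattice.

On a fixed general multisection $Y\subset\bar\Gamma$, the divisor
$nH-A-D_0$ has a section for some $n$. So $\cR_m$ maps non-trivially to
$\pi_*\O_Y\otimes\O(mnH)$, and $\lambda(\cR_m)\le O(m)$. Finally
$\lambda(\cR_m)$ is superadditive in $m$.
\end{proof}

\begin{lem}\label{volume}
There is $\kappa_0>0$ such that, for every big Cartier divisor $M$ on $X$,
some $\cR(mM)$ with $m\geq1$ contains a lattice $\cV$ with
$$\lambda(\cV)\ge\kappa_0\,m\,\bigl(\vol(M)/\vol(M|_{X_\eta})\bigr)^{1/s}.$$
\end{lem}

\begin{proof}
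By Fujita approximation \cite{Ta}, there are a birational model $X'\to X$
and an ample $\Q$-divisor $M'\le M$ on it with $M'^d\ge\vol(M)/2$. Let
$\Gamma'\subset X'\times Z$ be the closure of the graph. The numbers
$M'^{r+j}\cdot H^{s-j}$ on $\Gamma'$ are log-concave in $j$, so
$$\rho:=\frac{M'^{r+1}\cdot H^{s-1}}{M'^r\cdot H^s}\ge
\left(\frac{\vol(M)}{2(H^s)\vol(M|_{X_\eta})}\right)^{1/s}.$$
Choose $q_0=p^{e_0}$ such that the second projection
$\pi'':(\Gamma'\times_{Z,F^{e_0}}Z)_{red}\to Z$ has geometrically reduced
generic fibre. Passing to a higher model of $Z$ and to strict transforms, we
may assume that $\pi''$ is flat. For $m$ large and divisible,
$\cE=\pi''_*\O(mM')$ is a globally generated vector bundle. Riemann--Roch
over a general curve of class $H^{s-1}$ gives
$$\frac{c_1(\cE)\cdot H^{s-1}}{\rk\cE}\sim\frac{mq_0\rho\,(H^s)}{r+1}.$$
Fix $\gamma>0$, independent of $M$, with $A-\gamma H$ pseudo-effective on
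$\Gamma$. Since $c_1(\cE)$, $A$ and $H$ are nef,
$$\deg\cE=\pi^*c_1(\cE)\cdot A^{d-1}\ge
\gamma^{s-1}\pi^*c_1(\cE)\cdot H^{s-1}\cdot A^r\ge
\gamma^{s-1}c_1(\cE)\cdot H^{s-1}.$$
Raising to the power $p^eq_0$ maps $F^{e*}\cE$ to $\cR(p^eq_0mM)$. This map
is injective, by geometric reducedness. Now apply Lemma \ref{slope}(c).
\end{proof}

Applying Lemma \ref{volume} to multiples of $A+tL$, we see that Theorem
\ref{geo} is a consequence of the next statement.

\begin{prop}\label{key}
Assume the hypotheses of Theorem \ref{geo}. Let $b>0$ and $b'\ge0$ be
integers with $b'L$ Cartier. Then every lattice $\cV\subset\cR(bA+b'L)$ has
$\lambda(\cV)\le ab$.
\end{prop}

\medskip
{\em The subvariety $V$.}
Call a lattice of degree $m$ in the graded algebra $\bigoplus\cR_m$, or in a
quotient of it, {\em positive} if it has $\lambda>am$. Products of positive
lattices are positive, and so are sums in a given degree. Hence the common
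zero set in $X_\eta$ of all positive lattices is the zero set of a single
one, $\cB\subset\cR_{n_0}$. If there are no positive lattices, we put
$\cB=0$.

This zero set is not empty. Otherwise $\cB\cR_m$ would span $\cR_{m+n_0}$ for
$m\gg0$, giving $a\ge\lambda(\cB)/n_0$. Let $V$ be the closure in $X$ of one
of its components, $\xi$ its generic point, $\m\subset\O_{X,\xi}$ the maximal
ideal, and $v=\dim V$. Move $A$ away from $\xi$, and let
$\cS_m\subset k(V)$ be the image of $\cR_m$, with the image stalks.

The next lemma lifts sections by Frobenius, in the manner of Keel
\cite{Ke}.

\begin{lem}\label{flat}
No $\cS_m$ contains a positive lattice.
\end{lem}

\begin{proof}
We may assume $\cB\ne0$. Let $\mathfrak p$ be the homogeneous prime of $V$ in
$R=\bigoplus H^0(X_\eta,mA)$. It is minimal over $\cB R$, so
$h\mathfrak p^N\subset\cB R$ for some $N$ and some homogeneous
$h\notin\mathfrak p$, of degree $m_1$ say. Let
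$\mathcal H\subset\cR_{m_1}$ be the line spanned by $h$.

Suppose that $\cG\subset\cS_m$ is positive, and let
$\tilde\cG\subset\cR_m$ be its preimage. Fix a small $\delta>0$. For
$e\gg0$, put $j=\lfloor\delta p^e\rfloor$ and $m'=p^em+jm_1$. Consider
$$\cG_1=\cB^j\,\cR_{m'-jn_0}\ \subset\
\cG_2=\cG_1+\mathcal H^j\,\tilde\cG^{[p^e]}\ \subset\ \cR_{m'},$$
where $\tilde\cG^{[p^e]}$ is generated by $p^e$-th powers. We have
$$\lambda(\cG_1)-am'\ge j(\lambda(\cB)-an_0)-o(p^e)>0.$$
Since $h^j\mathfrak p^{p^e}\subset\cB^jR$, the quotient of $\cG_2$ by the
saturation of $\cG_1$ is a quotient of $\mathcal H^j\otimes F^{e*}\cG$. For
this last lattice,
$$\lambda-am'\ge p^e(\lambda(\cG)-am)+j(\deg\mathcal H-am_1)>0,$$
as $\delta$ is small. So $\cG_2$ is positive. But it does not vanish on $V$,
a contradiction.
\end{proof}

Fix a non-zero rational $v$-form $\omega$ on $V$. For $q=p^e$, define
$\Tr:k(V)\to k(V)$ by $\mathsf C^e(f\omega)=\Tr(f)\omega$, where $\mathsf C$
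is the Cartier operator. Every $q^{-1}$-linear endomorphism of $k(V)$ is
$\Tr(\theta\,\cdot)$ for a unique $\theta\in k(V)$. What follows is a form of
Schwede's $F$-adjunction \cite{Sch}. For its combination with bend and break,
compare \cite{CMM}.

\begin{lem}\label{adj}
Suppose that Proposition \ref{key} fails. Then there are $q=p^e>1$, a
positive multiple $\ell$ of $q$, and a lattice $\cT\subset k(V)$ such that
$$\lambda(\cT)>a\ell,\qquad
\Tr(\cT\,\cS_m)\subset\cS_{(m+\ell)/q}\quad\text{whenever }q\mid m.$$
\end{lem}

\begin{proof}
Let $\cV\subset\cR(bA+b'L)$ have $\lambda(\cV)>ab$. By duality, a local
section $\sigma$ of $\O_X(\lfloor(q-1)L\rfloor)$ is the same as a map
$\phi_\sigma:F^e_*\O_X(\lceil(q-1)\Delta\rceil)\to\O_X$. Call a germ $\sigma$
at $\xi$ {\em degenerate} if $\phi_\sigma(\O_\xi)\subset\m$. The degenerate
germs form a submodule which contains all multiples of $\m^{[q]}$. We use the
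same words after twisting by multiples of $A$.

Trivialize $b'L$ at $\xi$, and let $u\in\O_\xi$ be a non-zero element of
$\cV$. Strong $F$-regularity provides, for some $q_1=p^{e_1}>b'+1$, a map of
the above kind sending $u$ to $1$. Let $q$ be a large power of $q_1$, and
$j=(q-1)/(q_1-1)$. The corresponding iterate of the map sends $u^j$ to $1$.

We have $q-1-jb'\ge0$ and $\xi\notin\mathbf B_-(L)$. So there is
$\ell_0=o(q)$ such that $\O_X(\lfloor(q-1-jb')L\rfloor+\ell_0A)$ is generated
at $\xi$ by its global sections. These generate a lattice $\mathcal W$ with
$\lambda(\mathcal W)\ge0$, and $\mathcal W\cV^j$ contains a non-degenerate
element.

If $V\ne X$, fix, independently of $q$, a lattice
$\mathcal I\subset\cR_{n_1}$ generating $\m$, and an integer $N$ with
$\m^N\subset\cB\O_\xi$. Choose first $i$ and then $i'$ maximal such that
$\mathcal W\cV^j\cB^i\mathcal I^{i'}$ contains a non-degenerate element. Then
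$i'<N$. If $V=X$, omit these two factors. Finally choose $0\le i''<q$ so that
$$\cT'=\mathcal W\,\cV^j\,\cB^i\,\mathcal I^{i'}\,\cR_{i''}
\subset\cR(\lfloor(q-1)L\rfloor+\ell A)$$
with $\ell$ divisible by $q$. As $\cB$ is positive,
$$\lambda(\cT')-a\ell\ge j(\lambda(\cV)-ab)-o(q),$$
which is positive for large $q$.

By maximality, $\phi_\sigma(\m)\subset\m$ for every $\sigma\in\cT'$. So
$\phi_\sigma$ induces a map $\Tr(\theta_\sigma\,\cdot)$ on $k(V)$. The map
$\sigma\mapsto\theta_\sigma$ is $k(Z)$-linear and non-zero. Let $\cT$ be the
image of $\cT'$.

The stalks of $\cR$ are defined by conditions at codimension one points of
$X$. Hence, if $\sigma$ lies in the stalk of $\cT'$ at a place, then
$\phi_\sigma$ takes the stalk of $\cR_m$ to that of $\cR_{(m+\ell)/q}$. This
gives the required inclusion.
\end{proof}

From now on we assume that Proposition \ref{key} fails, and we fix $q$,
$\ell$ and $\cT$ as in Lemma \ref{adj}.

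\medskip
{\em Extension of forms.}
By a {\em model} we mean a normal projective variety with function field
$k(V)$. For $x=(x_1,\dots,x_v)$, write $dx=dx_1\wedge\dots\wedge dx_v$. Call
a Cartier divisor $N$ on a model {\em admissible} if $\O(N)\omega$ is locally
generated by a form $dx$ with all $x_i$ regular. Pull-backs of admissible
divisors to higher models are admissible. These divisors will replace the
canonical divisor of a resolution.

For $N$ admissible and $T$ Cartier, there is an inclusion of fractional
ideals
\begin{equation}\label{trace}
\O(T+(q-1)N)\subset\bigl(\Tr\O(T)\bigr)^q .
\end{equation}
Indeed, let $dx=u\omega$ generate $\O(N)\omega$, and let $y\in\O(T)$. Write
$yu^{q-1}=\sum y_\alpha^qx^\alpha$ with $0\le\alpha_i<q$. Then
$y_\alpha=\Tr(y\prod_i x_i^{q-1-\alpha_i})$ lies in $\Tr\O(T)$.

Let $n$ be a positive multiple of $q$. Replace $Z$ by a higher model on which
$\cT$ and $\cS_n$ come from vector bundles, denoted by the same letters.
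Choose a model $V_0$, mapping to $V$ and to $Z$, on which these bundles
generate invertible fractional ideals $\O(\Theta)$ and $\O(P)$ respectively.
Then $P$ is nef over $Z$, and it is linearly equivalent to $nA$ on general
fibres.

\begin{lem}\label{ext}
Let $N$ be admissible on a model $V'\to V_0$, and put $J=\Theta+(q-1)N$. For
integers $i,j\ge0$, every lattice $\cG\subset\pi_*\O_{V'}(iJ+jP)$ has
$\lambda(\cG)\le a(i\ell+jn)$.
\end{lem}

\begin{proof}
The induction below is modelled on that of Siu and P\u aun \cite{Pa}.
Represent $\cG$ by a coherent subsheaf. Passing to a higher model, we may
assume that it generates an invertible fractional ideal $\O(Q)$. Then $Q$ is
nef over $Z$, and $Q\le iJ+jP$.

Let $A'$ be sufficiently ample over $Z$. We claim that for all divisors
$$T=qA'+mQ+i'J+j'P\qquad(m\ge0,\ 0\le i'\le i,\ 0\le j'\le j)$$
we have, at every place,
\begin{equation}\label{step}
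\pi_*\O(T+P)=\cS_n\cdot\pi_*\O(T),\qquad
\pi_*\O(T+J)\subset\bigl(\Tr(\cT\cdot\pi_*\O(T))\bigr)^q.
\end{equation}
We use the relative Fujita vanishing theorem \cite[Thm.~1.5]{Kee}: a fixed
coherent sheaf has no higher direct images after a sufficiently ample twist,
followed by any relatively nef twist.

Write $T=qT_1+T_0$ with $T_1=A'+\lfloor m/q\rfloor Q$. Then $T_0$ runs through
a finite set independent of $A'$. Put $\mathfrak c=\Tr\O(T_0+\Theta)$. Apply
the vanishing theorem to the kernels of the surjections
$$\pi^*\cS_n\otimes\O(T_0)\to\O(T_0+P),\qquad
F^e_*\bigl(\pi^*\cT\otimes\O(T_0)\bigr)\to\mathfrak c .$$
This gives the first part of \eqref{step}, and also
$\pi_*\mathfrak c(T_1)=\Tr(\cT\cdot\pi_*\O(T))$.

Next apply it on the $q$-fold fibre product of $V'$ over $Z$, to the kernel
of the multiplication map from $\mathfrak c^{\boxtimes q}$ onto the sheaf
$\mathfrak c^q$ on the diagonal. Over a place $\mathfrak c$ is flat, so the
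K\"unneth formula gives $\pi_*\mathfrak c^q(qT_1)=(\pi_*\mathfrak c(T_1))^q$
there. The second part of \eqref{step} now follows from \eqref{trace}.

Every element of $k(V)$ is a ratio of two elements of some $\cS_m$. After
changing $A'$ by a principal divisor and a divisor from $Z$, we may therefore
assume that $0\ne\pi_*\O(qA')\subset\cS_{m_0}$ with $q\mid m_0$.

Suppose that $\pi_*\O(T)\subset\cS_{m'}$ with $q\mid m'$. Then \eqref{step}
and Lemma \ref{adj} give $\pi_*\O(T+J)\subset\cS_{m'+\ell}$ and
$\pi_*\O(T+P)\subset\cS_{m'+n}$. Since $Q\le iJ+jP$, induction on $m$ yields
$$\pi_*\O(qA')\cdot\cG^m\subset\pi_*\O(qA'+mQ)\subset\cS_{m_0+m(i\ell+jn)}.$$
Apply Lemma \ref{flat} and let $m\to\infty$.
\end{proof}

\medskip
{\em Deformation of curves.}
If $V_0$ had a resolution, the next lemma would be Mori's dimension estimate
on it. Our substitute uses the K\"ahler seminorm of Temkin \cite{Te}, and
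Dwork's method of bounding radii of convergence by means of Frobenius. Fix an
effective Cartier divisor $G$ on $V_0$ whose support contains the singular
locus.

\begin{lem}\label{def}
For every $\eps>0$ there are a model $V'\to V_0$, an admissible divisor $N$
on $V'$, and a dense open $U\subset V'$ with the following property. Let
$f:C\to V'$ be a map from a smooth projective curve whose image meets $U$.
Let $f_e:C_e\to V_0$ be obtained by composing with the $e$-th $k$-linear
Frobenius $C_e\to C$. Then, as $e\to\infty$,
$$\dim_{[f_e]}\Mor(C_e,V_0)\ge-p^e(N+\eps G)\cdot C-O(1).$$
\end{lem}

\begin{proof}
All curves considered will meet an open set $U$. We shrink it finitely many
times, so that on $U$ the models are isomorphic and smooth, the chosen
functions and forms are units, and the chosen coordinates are \'etale.

Let $f:C\to V_0$ be such a curve. A {\em chart} at $c\in C$ is a morphism
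$$u:\Spec\hat\O_{C,c}[[T_1,\dots,T_v]]\to V_0$$
which restricts to $f$ at $T=0$, and for which $(u^*\omega/dT)|_{T=0}\ne0$.
Here forms are taken relative to $\hat\O_{C,c}$. The {\em weight} of the
chart is the order at $c$ of this function. At points not over $G$ we use the
charts given by \'etale coordinates. Given charts at the remaining points, we
have
\begin{equation}\label{mori}
\dim_{[f]}\Mor(C,V_0)\ge-\sum_c\mathrm{weight}(c)+v(1-g(C)).
\end{equation}
Indeed, over the fraction field of $\hat\O_{C,c}$, a chart is an isomorphism
onto the formal neighbourhood of the graph of $f$. So, order by order, the
charts extend this neighbourhood from $C\setminus f^{-1}G$ to a smooth formal
scheme over $C$, with a section and a map to $V_0$. The normal bundle
$\mathcal N$ of the section has degree $-\sum\mathrm{weight}(c)$. The
deformation functor of the section has tangent space $H^0(\mathcal N)$ and
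obstructions in $H^1(\mathcal N)$. It injects into the deformation functor of
$f$, since sections are determined generically. This proves \eqref{mori}.

\smallskip
{\em Claim.} Every valuation ring $O$ of $k(V)/k$ contains a finitely
generated algebra $B$, with $\Spec B$ birational over $V_0$, and a separating
transcendence basis $x$ in $B$, with the following property. If $c$ lies over
$G$ and the functions in $B$ are regular at $c$, then there is a chart at $c$
of weight at most
$$\ord_c(\omega/dx)+\eps\ord_cG+v.$$

Let us deduce the lemma from the Claim. The Zariski--Riemann space is
quasi-compact, so finitely many algebras $B$ suffice. Take a model over $V_0$
dominating projective closures of their spectra. It is covered by the
preimages of these spectra. On a higher model $V'$, the forms $dx$ with $x$
regular on the former model generate an invertible sheaf $\O(N)\omega$, and
$N$ is admissible. Every point $c$ now has a chart of weight at most
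$\ord_c(N+\eps G)$, plus $v$ if $c$ lies over $G$. Neither the genus nor the
number of points over $G$ changes when $C$ is replaced by $C_e$. So
\eqref{mori} gives the lemma.

\smallskip
To prove the Claim we may assume $O\ne k(V)$. Let $O_w\supset O$ be the
valuation ring of rank one containing $O$, with real valuation $w$. Its
maximal ideal is contained in $O$. Let $\Spec B_0\subset V_0$ be an affine
neighbourhood of the centre of $O$, on which $G$ has an equation $g$.

A separating basis $x$ has Hasse derivatives $\partial^{[\beta]}$, and a
Taylor homomorphism $\tau(y)=\sum\partial^{[\beta]}y\,T^\beta$. Suppose that
$0\ne z\in\hat\O_{C,c}$, and that $z^{|\beta|}\partial^{[\beta]}y$ is regular
at $c$ for all $\beta$ and all $y$ in a set of generators of $B_0$.
Substituting $zT$ for $T$ in $\tau$ then gives a chart of weight
\begin{equation}\label{weight}
\ord_c(\omega/dx)+v\ord_cz .
\end{equation}

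Here is a first supply of such $z$. Let $B_1\supset B_0$ be finitely
generated and contain $x$, and let $0\neq h\in B_1$ be such that $B_1[1/h]$
is \'etale over $k[x]$. Then $h^jB_1\subset\sum B_1^px^\alpha$ for some $j$.
Iteration gives $h^{jp^e}B_1\subset\sum B_1^{p^e}x^\alpha$. The operator
$\partial^{[\beta]}$ is linear over $p^e$-th powers when $|\beta|<p^e$, so
$h^{jp|\beta|}\partial^{[\beta]}B_1\subset B_1$. Thus, if $B_1$ is regular at
$c$, there is a chart of weight
\begin{equation}\label{eis}
\ord_c(h^{jpv}\omega/dx).
\end{equation}
Let $\Lambda$ be the supremum of $w(\omega/dx)$ over all separating bases $x$
in $O_w$. Bases in $O$ give the same values, since an $x_i\notin O$ is a unit
of $O_w$ and may be inverted.

\smallskip
{\em Case 1: the centre of $w$ on some model over $V_0$ is a smooth point.}
Take for $\Spec B_1$ a neighbourhood of the centre of $O$ on that model.
Choose $x$ and $h$ as above with $w(x_1)>0$ and $w(h)=0$. Put
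$x'=(x_1/h^{jpv},x_2,\dots,x_v)$. Then $x'$ lies in $O$, and
$dx'=dx/h^{jpv}$. By \eqref{eis}, the algebra $B=B_1[x']$ and the basis $x'$
have the required property.

\smallskip
{\em Case 2: $\Lambda=\infty$.}
Take $B_1=B_0$, with any $x$ and $h$. Choose a basis $x'$ in $O$ with
$w(\omega/dx')>w(h^{jpv}\omega/dx)$. By \eqref{eis}, the algebra
$B=B_0[x',\,dx/(h^{jpv}dx')]$ and the basis $x'$ have the required property.

\smallskip
{\em Case 3: neither of the above.}
Then $w(g)>0$, and we normalize so that $w(g)=1$. Choose $x$ in $O$ with
$w(\omega/dx)\ge\Lambda-\delta$. Replacing $x_i$ by any $y\in O_w$ shows that
$w(\partial_iy)\ge-\delta$. The components in $y=\sum y_\alpha^px^\alpha$,
$0\le\alpha_i<p$, are given by
\begin{equation}\label{comp}
y_\alpha^p=(-1)^v(\partial_1\cdots\partial_v)^{p-1}
\Bigl(y\prod x_i^{p-1-\alpha_i}\Bigr).
\end{equation}

If $w$ were discrete, we could take $\delta=0$. Then $O_w$ would be free of
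rank $p^v$ over $O_w^p$. Its residue field would have degree $p^{v-1}$ over
its $p$-th powers, hence transcendence degree $v-1$. So $w$ would be
divisorial, and we would be in Case 1.

The value group is therefore dense. Multiplying by $p$-th powers, we get
$w(\partial_iy)\ge w(y)-\delta$ for every $y\in k(V)$. Iterating
\eqref{comp}, the components of $y=\sum y_\alpha^{p^e}x^\alpha$ satisfy
$w(y_\alpha^{p^e})\ge w(y)-2vp^e\delta$. Consequently
$$w(\partial^{[\beta]}y)\ge w(y)-2vp\delta|\beta| .$$
Put $\rho=\eps/v$, and take $\delta$ so small that $2vp\delta<\rho$. Extend
$w$ to the Gauss valuation with $w(T_i)=\rho$. Then $w(\tau y-y)>w(y)$ for
$y\ne0$, and the truncations $y_m$ of $\tau y$ converge to $\tau y$.

It remains to reduce this to finitely many conditions. For each generator $y$
of $B_0$, choose a polynomial $\Pi(X,Y)$ over $k$ with
$\Pi(x,y)=0\ne\Pi_Y(x,y)$. Fix $\sigma>w(\Pi_Y(x,y))\geq0$, and expand
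$$\Pi(x+T,\,y_m+S)/\Pi_Y(x,y)=\sum_j\Psi_jS^j,\qquad\Psi_j\in k(V)[T].$$
For large $m$ we have
\begin{equation}\label{hensel}
w(y_m-y)>0,\quad w(\Psi_0)>\sigma,\quad w(\Psi_1-1)>0,\quad
w(\Psi_j)>-\sigma\ \ (j\ge2).
\end{equation}
These are finitely many inequalities $w(\psi)>t$, with $\psi\in k(V)^*$ and
$t$ real. For each one, choose integers $i>0$ and $j$ with $t<j/i<w(\psi)$.
Let $B\subset O$ be generated by $B_0$, $x$ and the elements $\psi^i/g^j$.

If $B$ is regular at $c$ and $\ord_cg>0$, then \eqref{hensel} holds with
$w'=\ord_c/\ord_cg$ in place of $w$. So $S\mapsto S-\sum\Psi_jS^j$ is a
contraction on the power series without constant term with $w'(S)\ge\sigma$.
By uniqueness of the formal root, its fixed point is $\tau y-y_m$. Hence
$w'(\tau y-y)>0$. We may therefore take $\ord_cz=\lceil\rho\ord_cg\rceil$ in
\eqref{weight}, which proves the Claim.
\end{proof}

\medskip
{\em Proof of Proposition \ref{key}.}
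Take a rational $\eps>0$, and $V'$, $N$ as in Lemma \ref{def}. Let
$Y\to V'$ be the fibre product of the bundle of lines in $\pi^*\cT$ with $v$
copies of the bundle of lines in $\pi^*\cS_n$. Write
$\O(-\zeta_0),\dots,\O(-\zeta_v)$ for the tautological lines. They give
non-zero sections of $\Theta+\zeta_0$, and of $P+\zeta_i$ for $1\le i\le v$.
We claim that
\begin{equation}\label{psef}
N+\eps G+\frac{2v}{n}\sum_{i=1}^v(P+\zeta_i)
\quad\text{is pseudo-effective on }Y.
\end{equation}
By \cite{BDPP}, which holds in every characteristic \cite[Thm.~2.22]{FL}, it
suffices to show that this divisor has non-negative degree on a curve
$C\to Y$ through a very general point. Passing to a cover, we may assume that
$C$ is smooth of positive genus.

Suppose that $\dim_{[f_e]}\Mor(C_e,V_0)>vj$ for some $j\ge1$. Then $f_e$
moves in a family over a smooth curve $T$, keeping fixed the images of $j$
very general points $c_1,\dots,c_j$. Compactify $T$ and resolve the map
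$C_e\times\bar T\dashrightarrow V_0$. The fibre of the resulting surface over
$c_1\in C_e$ consists of a contracted curve and trees of rational curves. By
\eqref{mrc} it maps to a point of $Z$. By the rigidity lemma, the map
$C_e\to Z$ does not vary with the parameter. So we have a non-constant family
of sections of $V_0\times_ZC_e\to C_e$.

On this fibre product, let $M$ be $P$ plus $\max_{i\geq1}(\zeta_i\cdot C_e)$
times a fibre. The general fibre has dimension $v-s<v$, so the $v$
tautological sections have no common zero on it. Hence $M$ is non-negative on
horizontal curves. As $P$ is nef over $Z$, the divisor $M$ is nef. Moreover
$$M\cdot C_e\le p^e\sum_{i=1}^v(P+\zeta_i)\cdot C .$$
We now use the Miyaoka--Mori lemma \cite[Prop.~3.5]{De}: if a curve deforms
with $j$ points fixed, then one of these points lies on a rational curve
whose degree, for a given ample divisor, is at most $2/j$ times that of the
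curve. Here such a rational curve $R$ lies in the fibre over some $c_i$, and
is not contracted in $X$. So $M\cdot R=nA\cdot R\ge n$. Letting the ample
divisor tend to $M$, we find $j\le2M\cdot C_e/n$. Therefore
$$\dim_{[f_e]}\Mor(C_e,V_0)\le v+\frac{2v}{n}\,p^e\sum_{i=1}^v(P+\zeta_i)\cdot C .$$
Comparing with Lemma \ref{def} as $e\to\infty$ proves \eqref{psef}.

Choose positive integers $m_1,m_2$ such that, for
$Q=m_1(P+\sum_{i=0}^v\zeta_i)+m_2H$, the divisor $Q-(q-1)G$ is big. This can
be done on the corresponding bundle over $V_0$, hence independently of
$\eps$. Multiply \eqref{psef} by $q-1$, and add $\Theta+\zeta_0$ and
$\eps(Q-(q-1)G)$. With $J=\Theta+(q-1)N$ and $\gamma=2v(q-1)$, we see that
$$J+\zeta_0+\frac\gamma n\sum_{i=1}^v(P+\zeta_i)+\eps Q$$
is big.

A non-zero section of a multiple of this divisor is a non-zero map from
$$(\Sym^{b_0}\cT^\vee)^\vee\otimes\bigotimes_{i=1}^v(\Sym^{b_i}\cS_n^\vee)^\vee
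\otimes\O(-b''H)$$
to $\pi_*\O_{V'}(iJ+jP)$, where $b_0,\dots,b_v,b'',i,j$ are the coefficients
of $\zeta_0,\dots,\zeta_v$, $H$, $J$, $P$ in that multiple. Apply Lemma
\ref{slope}(b) to the source and Lemma \ref{ext} to the image. Dividing by
$i$ and letting $\eps\to0$, we obtain
$$\lambda(\cT)+\gamma v\,\frac{\lambda(\cS_n)}{n}\le a\ell+\gamma v\,a .$$
Here $\gamma$ does not depend on $n$, and
$\lambda(\cS_n)/n\ge\lambda(\cR_n)/n\to a$. Letting $n\to\infty$ gives
$\lambda(\cT)\le a\ell$, contrary to Lemma \ref{adj}. This proves Proposition
\ref{key}, and with it Theorems \ref{nef}, \ref{gen} and \ref{geo}. \qed

\medskip
Only Corollary 1 is left. For $i>d-\nu(-K_X)$, Theorem \ref{nef} says that
$H^i_{cris}(X)\otimes K$ has no slope below $1$, so the trace of $\Phi$ on it
lies in $qW(k)$. These terms therefore drop out of the Lefschetz trace
formula modulo $q$.

\end{document}
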